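\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, mathptmx}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\lcm}{lcm}

\newcommand{\Icc}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}

\title[Regularity up to symmetry by counting columns]{Castelnuovo-Mumford regularity up to symmetry\\ by counting columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

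\begin{document}

\begin{abstract}
We give a short proof of the linear bound of Le, Nagel, Nguyen, and R\"omer for the Castelnuovo-Mumford regularity along invariant chains of monomial ideals. The Taylor and Koszul complexes reduce the bound to a degree estimate for a single monomial, which follows by counting its columns. The proof uses no induction and yields an explicit constant term. A similar count reproves eventual linearity of the regularity for Artinian chains and determines the slope.
\end{abstract}

\maketitle

\section{Introduction}

Families of ideals that depend symmetrically on a growing number of variables occur in group theory \cite{Co67}, algebraic statistics \cite{HS12}, and elsewhere; see \cite{Dr14} for a survey. The ideals $I_n$ of such a family live in the polynomial rings
\[
R_n=K[x_{k,j}\mid 1\le k\le c,\ 1\le j\le n]
\]
over a field $K$, and the symmetries act on the column index $j$. In order to allow passage to initial ideals, one asks only for invariance under the monoid $\Inc(\N)^i$ of strictly increasing maps that fix $1,\dots,i$. By work of Cohen \cite{Co67,Co87}, Aschenbrenner-Hillar \cite{AH07}, Hillar-Sullivant \cite{HS12}, and Nagel-R\"omer \cite{NR17}, one member of an invariant chain $\Icc=(I_n)_{n\ge1}$ determines all later ones.

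This paper concerns the growth of the Castelnuovo-Mumford regularity
\[
\reg(I_n)=\max\{q-p\mid \Tor_p^{R_n}(K,I_n)_q\ne0\}.
\]
Le, Nagel, Nguyen, and R\"omer \cite{LNNR} conjectured that it is eventually linear in $n$. Their main theorem \cite[Theorem 4.1]{LNNR} states that a nonzero invariant chain of monomial ideals satisfies
\[
\reg(I_n)\le C(\Icc)n+D\quad\text{for all }\ n\gg0,
\]
where the slope $C(\Icc)$ is read off from the exponents of the generators. A linear bound with a larger slope follows from a result of Hoa and Trung \cite{HT} (see \cite[Remark 4.4]{LNNR}), so the point of the theorem is the value of $C(\Icc)$. The proof in \cite{LNNR} is an induction on the $q$-invariant of \cite{NR17}. It passes to chains of colon ideals, applies a recursion for regularity from \cite{CH+}, and follows several weights and distinguished generators through each step. We know of no other proof of the full statement.

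More is known when $c=1$. Murai \cite{Mu} and Raicu \cite{Ra} proved the conjecture for symmetric monomial ideals. Le and Nguyen \cite[Theorem 4.2]{LN}, again by induction on a $q$-invariant, showed that $\reg(I_n)/n$ tends to $C(\Icc)$ for nonzero $\Inc(\N)$-invariant chains of proper monomial ideals. See \cite{JLR} for an overview of the subject.

Our main result is a direct proof of the theorem of \cite{LNNR}, for all $c$ and $i$ and with the same slope (see Theorem \ref{thm_main}). It has two steps. First, unless $\reg(I_n)$ is below a fixed constant, it equals $1+\deg v$ for a monomial $v\notin I_n$ that divides the least common multiple of the generators of $I_n$ and lies in a suitable larger ideal $J$. Second, only boundedly many columns of $v$ have degree greater than $C(\Icc)$, since otherwise a translate of a generator would divide $v$. This also gives an explicit value of $D$ (see Proposition \ref{prop_explicit}).

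The closest earlier argument is in the proof of \cite[Proposition 3.9]{Mu}. For symmetric ideals with $c=1$, Murai bounds the slope by combining his description of the Betti tables with a vanishing criterion for Betti numbers in large multidegrees, which he traces to \cite{BPS}. We also use the multigraded Koszul complex, but we count the columns of the coefficient $v$ of a Koszul basis element. This accounts for the homological degree automatically, so no description of the Betti table is needed. The ideal $J$ deals with the case in which every generator involves one of the fixed columns. Reading a monomial as a word in its columns is a familiar device; compare \cite{HS12,KLS}.

A second count gives a short proof that the regularity of an eventually Artinian chain is eventually linear (see Theorem \ref{thm_artinian}). In \cite{LNNR} this is deduced from a criterion for so-called extremal chains. We bypass that criterion and do not reprove it.

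Sections \ref{sec2} and \ref{sec3} contain the definitions needed to state the bound. The bound and its consequences appear in Section \ref{sec4}, and the proof is given in Section \ref{sec5}. Artinian chains are treated in Section \ref{sec6}.

\section{Invariant chains of ideals}\label{sec2}

Throughout, $K$ is any field, $c$ is a positive integer, $\N=\{1,2,\dots\}$, and $[n]=\{1,\dots,n\}$. For $i\ge0$ let $\Inc(\N)^i$ be the monoid of strictly increasing maps $\pi\colon\N\to\N$ with $\pi(j)=j$ for $j\le i$, and write $\Inc(\N)=\Inc(\N)^0$. It acts on $R=\bigcup_{n\ge1} R_n$ by $\pi(x_{k,j})=x_{k,\pi(j)}$. Put
\[
\Inc(\N)^i_{m,n}=\{\pi\in\Inc(\N)^i\mid \pi(m)\le n\}.
\]
A sequence $\Icc=(I_n)_{n\ge1}$ of ideals $I_n\subseteq R_n$ is an \emph{$\Inc(\N)^i$-invariant chain} if $\pi(I_m)\subseteq I_n$ for all $m\le n$ and $\pi\in\Inc(\N)^i_{m,n}$. It is then $\Inc(\N)^{i+1}$-invariant as well. The chain is \emph{nonzero} if some $I_n$ is nonzero.

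As in \cite{LNNR}, the starting point is the stabilization theorem \cite[Lemma 5.2, Corollary 5.4]{NR17}: for every $\Inc(\N)^i$-invariant chain and every sufficiently large $r$,
\begin{equation}\label{eq_stable}
I_n=\langle\Inc(\N)^i_{r,n}(I_r)\rangle_{R_n}\quad\text{for all }\ n\ge r.
\end{equation}
We write $\ind^i(\Icc)$ for the smallest integer from which on every $r$ has this property.

The \emph{$j$-th column} of a monomial $u$ is the vector of exponents of $x_{1,j},\dots,x_{c,j}$ in $u$. The \emph{degree} of a column is the sum of its entries. The \emph{$i$-head} $\bar u$ of $u$ is obtained by setting $x_{k,j}=1$ for all $k$ and all $j>i$. In these terms the action has the following description.

\begin{remark}\label{rem_action}
Let $i<r\le n$ and let $u\in R_r$ be a monomial. The monomials $\pi(u)$ with $\pi\in\Inc(\N)^i_{r,n}$ are exactly those obtained as follows. Keep the first $i$ columns of $u$, move the remaining $r-i$ columns, in order, to any $r-i$ positions in $\{i+1,\dots,n\}$, and fill the other positions with zero columns.
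\end{remark}

\section{Weight functions}\label{sec3}

The slope of the bound is expressed through the weights of \cite[Section 3]{LNNR}. We denote by $G(I)$ the set of minimal monomial generators of a monomial ideal $I$.

\begin{defn}\label{def_weights}
For a monomial $u$ and $k\in[c]$, let $w_k^{(i)}(u)$ be the largest exponent in $u$ of a variable $x_{k,j}$ with $j>i$, and let $w^{(i)}(u)=\max_k w_k^{(i)}(u)$. For a nonzero monomial ideal $I\subseteq R_n$, let $G_+^{(i)}(I)=\{u\in G(I)\mid \bar u=1\}$ and
\begin{align*}
w_k^{(i)}(I)&=\max\{w_k^{(i)}(u)\mid u\in G(I)\},\\
\omega^{(i)}(I)&=
\begin{cases}
\min\{w^{(i)}(u)\mid u\in G_+^{(i)}(I)\}&\text{if }\ G_+^{(i)}(I)\ne\emptyset,\\
\max\{w^{(i)}(u)\mid u\in G(I)\}&\text{if }\ G_+^{(i)}(I)=\emptyset.
\end{cases}
\end{align*}
For a nonzero $\Inc(\N)^i$-invariant chain $\Icc=(I_n)_{n\ge1}$ of monomial ideals, let
\[
w_k(\Icc)=\lim_{s\to\infty}\lim_{n\to\infty}w_k^{(s)}(I_n),\qquad
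\omega(\Icc)=\lim_{s\to\infty}\lim_{n\to\infty}\omega^{(s)}(I_n).
\]
\end{defn}

The next remark recalls why this definition makes sense.

\begin{remark}\label{rem_limits}
Each limit above is that of an eventually non-increasing sequence of non-negative integers, and so it is attained. Indeed, fix $s\ge i$ and let $n\gg0$. By \eqref{eq_stable}, every element of $G(I_{n+1})$ has the form $\pi(u)$ with $u\in G(I_n)$ and $\pi\in\Inc(\N)^s$, and $\pi$ preserves $s$-heads and the weights $w_k^{(s)}$. So the maxima in Definition \ref{def_weights} do not increase with $n$. The minimum is the least value of $w^{(s)}$ on the monomials of $I_n$ with $s$-head $1$. The existence of such a monomial does not depend on $n$, and the minimum does not increase because $I_n\subseteq I_{n+1}$.

Now replace $s$ by $s+1$. The weights of a monomial do not increase. A monomial with $(s+1)$-head $1$ has $s$-head $1$. Conversely, moving the columns $j>s$ one step to the right turns a monomial of $I_n$ with $s$-head $1$ into a monomial of $I_{n+1}$ with $(s+1)$-head $1$ and the same weights. Hence the same case of the definition applies to $s$ and $s+1$, and the inner limits do not increase with $s$.
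\end{remark}

\section{Upper bounds for Castelnuovo-Mumford regularity}\label{sec4}

We can now state the theorem of Le, Nagel, Nguyen, and R\"omer.

\begin{thm}[{\cite[Theorem 4.1]{LNNR}}]\label{thm_main}
For a nonzero $\Inc(\N)^i$-invariant chain $\Icc=(I_n)_{n\ge1}$ of monomial ideals, put
\[
C(\Icc)=\max\{\omega(\Icc)-1,0\}+\max_{l\in[c]}\sum_{k\ne l}w_k(\Icc).
\]
Then there is a constant $D$ such that $\reg(I_n)\le C(\Icc)n+D$ for all $n\gg0$.
\end{thm}

Before proving it, we record how the bound passes to graded ideals, following \cite[Corollaries 4.6 and 4.7]{LNNR}. Let $\le$ be a monomial order on $R$ that is preserved by $\Inc(\N)^i$, such as the lexicographic order in which the variables $x_{k,j}$ are ordered lexicographically by $(k,j)$. Then $\ini_\le(\pi(f))=\pi(\ini_\le(f))$ for $\pi\in\Inc(\N)^i$. So if $\Icc$ is $\Inc(\N)^i$-invariant, then so is $\ini_\le(\Icc)=(\ini_\le(I_n))_{n\ge1}$.

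\begin{cor}\label{cor_graded}
For every nonzero $\Inc(\N)^i$-invariant chain $\Icc=(I_n)_{n\ge1}$ of graded ideals, there is a constant $D$ such that
\[
\reg(I_n)\le C(\ini_\le(\Icc))n+D\quad\text{for all }\ n\gg0.
\]
This applies in particular, with $i=0$, if $\Sym(n)(I_m)\subseteq I_n$ for all $m\le n$.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm_main} with the inequality $\reg(I_n)\le\reg(\ini_\le(I_n))$ of \cite[Theorem 3.3.4]{HH11}. For the last claim, note that each $\pi\in\Inc(\N)^0_{m,n}$ agrees on $[m]$ with a permutation of $[n]$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec5}

Let $S$ be a polynomial ring over $K$ in finitely many variables, with its fine grading. For a nonzero monomial ideal $I\subseteq S$, write $\lcm(I)$ for the least common multiple of $G(I)$. The Taylor complex \cite[Section 7.1]{HH11} is a free resolution of $I$ whose multidegrees are least common multiples of subsets of $G(I)$. Therefore,
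\begin{equation}\label{eq_taylor}
\Tor_p^S(K,I)_\ba\ne0\quad\Longrightarrow\quad x^\ba\ \text{ divides }\ \lcm(I).
\end{equation}
In particular, $\reg(I)\le\deg\lcm(I)$.

The following lemma is all the homological algebra we need. Its ingredients are standard; for $J=S$ it can be read off from \eqref{eq_taylor} and the Koszul complex as in \cite[Theorem 1.34]{MS}.

\begin{lem}\label{lem_koszul}
Let $I\subseteq J\subseteq S$ be nonzero monomial ideals. Then either $\reg(I)\le\reg(J)$, or $\reg(I)=1+\deg v$ for some monomial $v\in J\setminus I$ that divides $\lcm(I)$.
\end{lem}

\begin{proof}
Choose $p$ and $\ba$ with $\Tor_p^S(K,I)_\ba\ne0$ and $\deg x^\ba-p=\reg(I)$, and consider the exact sequence
\[
\Tor_{p+1}^S(K,J/I)_\ba\longrightarrow\Tor_p^S(K,I)_\ba\longrightarrow\Tor_p^S(K,J)_\ba.
\]
If the right term is nonzero, then $\reg(I)\le\reg(J)$. Otherwise the left term is nonzero. Then the Koszul complex of $J/I$ on the variables is nonzero in homological degree $p+1$ and multidegree $\ba$. This means that $x^\ba$ is the product of a monomial $v\in J\setminus I$ and $p+1$ distinct variables. Thus $\reg(I)=1+\deg v$, and $v$ divides $\lcm(I)$ by \eqref{eq_taylor}.
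\end{proof}

We now prove an explicit form of the theorem.

\begin{prop}\label{prop_explicit}
Let $r>i\ge0$, let $I_r\subseteq R_r$ be a nonzero monomial ideal, and let $I_n=\langle\Inc(\N)^i_{r,n}(I_r)\rangle_{R_n}$ for $n\ge r$. Let $d$ be the largest exponent of a variable in an element of $G(I_r)$, and put
\[
w_k=w_k^{(i)}(I_r),\qquad \omega=\omega^{(i)}(I_r),\qquad
C=\max\{\omega-1,0\}+\max_{l\in[c]}\sum_{k\ne l}w_k.
\]
Then
\[
\reg(I_n)\le Cn+cd(r-1)+1\quad\text{for all }\ n\ge r.
\]
\end{prop}

\begin{proof}
Fix $n\ge r$ and consider the ideal
\[
J=\langle \bar u\mid u\in G(I_r),\ w^{(i)}(u)\le\omega\rangle\subseteq R_n.
\]
If $G_+^{(i)}(I_r)\ne\emptyset$, then $J=R_n$ by the definition of $\omega$. If $G_+^{(i)}(I_r)=\emptyset$, then $J$ contains the head of every $u\in G(I_r)$, and hence every $\pi(u)$ with $\pi\in\Inc(\N)^i_{r,n}$. In both cases $I_n\subseteq J$. Moreover,
\[
\reg(J)\le\deg\lcm(J)\le cdi\le cd(r-1).
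\]
By Lemma \ref{lem_koszul}, it suffices to show that $\deg v\le Cn+cd(r-1)$ for each monomial $v\in J\setminus I_n$ that divides $\lcm(I_n)$.

Every element of $G(I_n)$ has the form $\pi(u)$ with $u\in G(I_r)$ and $\pi\in\Inc(\N)^i_{r,n}$. So all exponents of $v$ are at most $d$, and for $j>i$ the exponent of $x_{k,j}$ in $v$ is at most $w_k$. Call a column of $v$ in a position $j\in\{i+1,\dots,n\}$ \emph{full} if all its entries are at least $\omega$.

There are fewer than $r-i$ full columns. Indeed, since $v\in J$, there is some $u\in G(I_r)$ such that $\bar u$ divides $v$ and $w^{(i)}(u)\le\omega$. If $v$ had $r-i$ full columns, we could move the last $r-i$ columns of $u$ to their positions, as in Remark \ref{rem_action}. The result would be a monomial $\pi(u)\in I_n$ that divides $v$, whereas $v\notin I_n$.

Thus the first $i$ columns and the full columns number at most $r-1$ in total, and each of them has degree at most $cd$. Every other column has an entry at most $\omega-1$, say in row $l$, so its degree is at most
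\[
\omega-1+\sum_{k\ne l}w_k\le C.
\]
Summing over the columns gives $\deg v\le Cn+cd(r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By the definition of $w_k(\Icc)$ and $\omega(\Icc)$, we can choose first $s\ge i$ and then $r>\max\{s,\ind^s(\Icc)\}$ such that $I_r\ne0$, $\omega^{(s)}(I_r)=\omega(\Icc)$, and $w_k^{(s)}(I_r)=w_k(\Icc)$ for all $k\in[c]$. In view of \eqref{eq_stable}, Proposition \ref{prop_explicit} applies with $s$ in place of $i$, and its slope is $C(\Icc)$.
\end{proof}

The next two examples show that the explicit bound can be attained, and why the ideal $J$ is needed.

\begin{example}
Take $i=0$, $r=1$, and $I_1=\langle x_{1,1}^d\cdots x_{c,1}^d\rangle$ with $d\ge1$, as in \cite[Section 4]{JLR}. Then $C=cd-1$, and $I_n$ is generated by a regular sequence of $n$ monomials of degree $cd$. Hence $\reg(I_n)=(cd-1)n+1$, and Proposition \ref{prop_explicit} holds with equality for every $n$.
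\end{example}

\begin{example}
Take $c=1$, $i=1$, $r=2$, and write $x_j$ for $x_{1,j}$. For $I_2=\langle x_1x_2^2\rangle$ we have $I_n=x_1\langle x_2^2,\dots,x_n^2\rangle$ and $C=1$. With $J=R_n$, Lemma \ref{lem_koszul} allows $v=x_2^2\cdots x_n^2$ and gives only $\reg(I_n)\le 2n-1$. The proof above uses $J=\langle x_1\rangle$. The largest possible $v$ is then $x_1x_2\cdots x_n$, which gives the exact value $\reg(I_n)=n+1$.
\end{example}

\section{Artinian chains}\label{sec6}

In this section we reprove the eventual linearity in \cite[Corollary 6.5]{LNNR} and identify the slope. Recall from \cite[Theorem 18.4]{Pe11} that if $I\subsetneq R_n$ is graded and $R_n/I$ is Artinian, then
\begin{equation}\label{eq_artinian}
\reg(I)=1+\max\{q\mid (R_n/I)_q\ne0\}.
\end{equation}
For $\be\in\Z^c_{\ge0}$ and $n>i$, put $|\be|=e_1+\cdots+e_c$ and
\[
u_{\be,n}=\prod_{j=i+1}^n x_{1,j}^{e_1}\cdots x_{c,j}^{e_c}.
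\]

\begin{thm}\label{thm_artinian}
Let $\Icc=(I_n)_{n\ge1}$ be an $\Inc(\N)^i$-invariant chain of graded ideals such that $R_n/I_n$ is Artinian for $n\gg0$. Then there are integers $C$ and $D$ such that
\[
\reg(I_n)=Cn+D\quad\text{for all }\ n\gg0.
\]
If the $I_n$ are proper monomial ideals, then $C=\max\{|\be|\mid u_{\be,r}\notin I_r\}$ for all $r\gg0$.
\end{thm}

\begin{proof}
We may assume that all $I_n$ are proper, since otherwise $I_n=R_n$ for $n\gg0$. Passing to initial ideals preserves Hilbert functions, so by \eqref{eq_artinian} we may also assume that the $I_n$ are monomial ideals.

Fix $r>\max\{i,\ind^i(\Icc)\}$ such that $R_r/I_r$ is Artinian, and choose $b$ such that $I_r$ contains the $b$-th power of every variable of $R_r$. By Remark \ref{rem_action}, the same holds for $I_n\subseteq R_n$ whenever $n\ge r$. For such $n$, let $f(n)=\reg(I_n)-1$, which is the largest degree of a monomial in $R_n\setminus I_n$. The set $E=\{\be\mid u_{\be,r}\notin I_r\}$ is finite and contains $0$. Let $C=\max\{|\be|\mid\be\in E\}$.

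If $u\in G(I_r)$, $\pi\in\Inc(\N)^i_{r,n}$, and $\pi(u)$ divides $u_{\be,n}$, then $u$ divides $u_{\be,r}$. So $u_{\be,n}\notin I_n$ for $\be\in E$, and
\[
f(n)\ge C(n-i)\quad\text{for all }\ n\ge r.
\]

Next, let $v\in R_{n+1}\setminus I_{n+1}$ be a monomial of degree $f(n+1)$. Its exponents are less than $b$, so it has at most $b^c$ different columns. For $n\gg0$, some vector $\be$ therefore occurs as a column of $v$ in $r-i$ positions beyond $i$. Then $\pi(u_{\be,r})$ divides $v$ for some $\pi\in\Inc(\N)^i_{r,n+1}$, which forces $\be\in E$. Delete one of these columns and close the gap. The resulting monomial $v'\in R_n$ is not in $I_n$, because $\sigma(v')$ divides $v$ for some $\sigma\in\Inc(\N)^i_{n,n+1}$. Hence
\[
f(n+1)=\deg v'+|\be|\le f(n)+C\quad\text{for all }\ n\gg0.
\]
The integer sequence $f(n)-Cn$ is thus bounded below and eventually non-increasing, so it is eventually constant.
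\end{proof}

The last step of this proof is the linearity criterion used in \cite[Section 2]{LN}.

\end{document}
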